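\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\bd}{\partial}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Hyperbolic knots and links of prescribed symmetry type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Boyle, Rouse and Williams that every type of $G$-symmetry of a prime knot occurs on a hyperbolic knot whose full symmetry group is $G$. There are infinitely many such knots in each equivariant concordance class of the type. Each type is also realized with volume at most a universal constant times $|G|$, and this order is optimal. The realization theorem extends to links, and to all finite group actions without reflections on closed oriented $3$-manifolds. For links in the $3$-sphere with no component in a mirror, we determine exactly what obstruction reflections impose.
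\end{abstract}

\maketitle

\section{Introduction}

Boyle, Rouse and Williams \cite{BRW} sorted the finite group actions on nontrivial knots in $S^3$ into types. Prime knots account for three cyclic families (Per, GFPer, RRef) and four dihedral families (SIP, SIFP, SNAP, SNASI), together with their degenerations of order $2$. The remaining types (2R, DihB, DihD, DihF) are those that contain a reflection, and they occur only on composite knots. Many of the prime examples in \cite{BRW} are obtained by restricting a larger group of symmetries, often that of a torus knot. The authors conjecture that each prime type is the entire symmetry of some hyperbolic knot. We prove this and several stronger statements.

Throughout, $G$ is a finite group acting smoothly and faithfully on a closed, connected, oriented $3$-manifold $M$. The action may reverse orientation.

\begin{definition}
A \emph{$G$-symmetric link} is a nonempty invariant link $L\subset M$, together with the action. Two such links have the same \emph{type} if, after an automorphism of $G$ and an orientation-preserving diffeomorphism of $M$, the actions on $M$ coincide and the links are equivariantly diffeomorphic as abstract $1$-manifolds. For oriented knots we require this last diffeomorphism to preserve orientation, which gives the types of \cite{BRW}.

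If $L$ is hyperbolic, then $G$ is its \emph{full symmetry group} if $G\to\Out(\pi_1(M\sm L))$ is an isomorphism. An \emph{equivariant concordance} is a smooth concordance in $M\times[0,1]$ that is invariant under the product action.
\end{definition}

When we speak of infinitely many links, we mean that their exteriors are pairwise non-homeomorphic. Our first theorem contains the conjecture.

\begin{theorem}\label{th:knots}
Let $K\subset S^3$ be a nontrivial $G$-symmetric knot whose type is not \textup{2R, DihB, DihD} or \textup{DihF}; for instance, let $K$ be prime. Then $K$ is equivariantly concordant to infinitely many hyperbolic knots that have the same type as $K$ and full symmetry group $G$.
\end{theorem}

The parameters $a$ or $(a,b)$ of \cite{BRW} are part of the type, so all their values are realized. The next theorem determines the least volume needed, up to a factor independent of the group and the parameters. Write $v_3$ for the volume of the regular ideal tetrahedron.

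\begin{theorem}\label{th:volume}
There is a constant $c$ such that every type of $G$-symmetry of a prime knot is the type of infinitely many hyperbolic knots with full symmetry group $G$ and volume at most $c|G|$. Every hyperbolic knot with full symmetry group $G$ has volume at least $v_3|G|/24$.
\end{theorem}

Theorem \ref{th:knots} does not depend on $G$ being cyclic or dihedral, or on the ambient manifold. Call an element of $G$ a \emph{reflection} if its fixed set has a $2$-dimensional component, and call such components \emph{mirrors}. Call a component of a symmetric link \emph{faithful} if its stabilizer acts faithfully on it.

\begin{theorem}\label{th:general}
Suppose $G$ acts on $M$ without reflections, and $L$ is a $G$-symmetric link with at least one faithful component. Then $L$ is equivariantly concordant to infinitely many hyperbolic links that have the same type as $L$ and full symmetry group $G$.
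\end{theorem}

The faithful component is necessary. Without one, $L$ is a union of rotation axes, and its type contains only finitely many links.

Links, unlike knots, can be hyperbolic in the presence of reflections. An action on $S^3$ is conjugate to an orthogonal one by \cite[Theorem E]{DL}. If there are reflections, they generate a Coxeter group of some rank $r\in\{1,2,3,4\}$. The mirrors cut $S^3$ into chambers, each of which has $r$ faces of dimension $2$, called \emph{walls}. We call a link \emph{prime} if it is not split, not the unknot, and not a nontrivial connected sum.

\begin{theorem}\label{th:links}
Consider a type of $G$-symmetric link in $S^3$ in which some component is faithful and no component lies in a mirror. The following are equivalent.
\begin{enumerate}
\item The type contains a prime link.
\item The type contains a hyperbolic link.
\item The type contains infinitely many hyperbolic links with full symmetry group $G$.
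\item Either $G$ has no reflections, or the type contains a link that meets every wall in at least $3/r$ points.
\end{enumerate}
\end{theorem}

Remark \ref{rem:sharp} shows that (1) no longer implies (2) if either hypothesis is dropped. We do not classify the hyperbolic types that have components in mirrors, and we do not compute the constant $c$.

The construction is a band sum of $L$ with a free orbit of copies of an asymmetric ribbon knot. Sections \ref{sec:tight} and \ref{sec:arcs} find an orbit of bands complicated enough to force hyperbolicity. In Section \ref{sec:bands} we twist these bands many times. In Section \ref{sec:full} we show that the symmetries of the result permute $|G|$ copies of the asymmetric knot exterior freely, so that there are at most $|G|$ of them.

\subsection{Relation to prior work}

The paper \cite{BRW} gives examples with full symmetry group $G$ for the prime types of order $2$. It uses alternating diagrams to do the same for SNASI, and indicates modifications giving Per, RRef, SIP and SNAP symmetries of each order. It leaves GFPer and SIFP open and singles them out as the difficult cases. More recently, Stanggassinger \cite{Sta} computed the full symmetry groups of the Turk's head knots $Th(p,q)$ for $p,q\ge3$, again using alternating diagrams.

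The method of placing complicated tangles in the simplices of a triangulation is due to Myers \cite{My82,My83,My93}, who also used it to show that links are concordant to hyperbolic links. Equivariant versions appear in work of Paoluzzi and Porti \cite{PP}, Ikeda \cite{Ike}, and Auckly, Kim, Melvin and Ruberman \cite{AKMR}. In particular, \cite[Proposition 1]{PP} realizes each finite subgroup of $SO(4)$ as the orientation-preserving symmetry group of a hyperbolic link with many components. Its proof adds an orbit of asymmetric knots as new components, and we borrow that idea. Here the type is fixed, so no components may be added.

Controlling isometries by short geodesics goes back to Kojima \cite{Koj}, and our crossing circles are those of Adams \cite{Ada}. Kawauchi's imitation theory \cite{Kaw92} produces hyperbolic branched covers with controlled isometry groups. Some orientation-preserving cases of the conjecture may also be accessible by applying it to the quotient; we do not use it.

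\subsection{Other results}

Corollary \ref{cor:anyaction} shows that every finite group action on a closed oriented $3$-manifold, with or without reflections, is the full symmetry group of a hyperbolic link. Proposition \ref{pr:composite} realizes each of the composite types by a knot $K$ for which $G$ is a maximal finite subgroup of $\Diff(S^3,K)$.

\section{Notation and other preliminaries}

We write $\nu(\cdot)$ for an open tubular neighbourhood, invariant where appropriate, and $E(L)=M\sm\nu(L)$. The union of the translates of a set $A$ is $GA$. A set whose $|G|$ translates are pairwise disjoint misses the fixed set of every nontrivial element. A nontrivial periodic diffeomorphism of a connected manifold is not the identity on any nonempty open subset of the manifold or of its boundary.

A compact connected orientable $3$-manifold with nonempty boundary is \emph{excellent} if it is irreducible, is not a ball, has incompressible boundary, and every incompressible properly embedded annulus or torus in it is boundary-parallel. We use the following results.

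\begin{enumerate}
\item[(F1)] A tangle of at least two arcs in a ball is homotopic, relative to its endpoints, to a tangle with excellent exterior \cite[Theorem 1.1]{My93}.

\item[(F2)] In a compact orientable irreducible $3$-manifold with incompressible boundary, an incompressible annulus is boundary-parallel if a spanning arc is homotopic into the boundary relative to its endpoints. An incompressible torus is boundary-parallel if it is homotopic into the boundary \cite[\S5]{Wal}.

\item[(F3)] An excellent manifold $N$ bounded by tori has hyperbolic interior of finite volume \cite{Th82}. By Mostow--Prasad rigidity, its isometry group is the finite group $\Out(\pi_1N)$. Any finite group acting faithfully on $N$ injects into $\Out(\pi_1N)$; see \cite{FY}.

\item[(F4)] Fill some boundary tori of such an $N$ along a sequence of slopes that tends to infinity on each of them. The fillings are eventually hyperbolic, with the cores as their only primitive closed geodesics shorter than some fixed $\varepsilon>0$. Their volumes are less than that of $N$ and converge to it \cite{ThN,NZ}.

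\item[(F5)] Let a finite group act on a compact orientable $3$-manifold bounded by tori. There is an invariant system of disjoint spheres such that cutting along them and capping with balls leaves irreducible pieces. If the manifold is irreducible with nonempty incompressible boundary, its JSJ decomposition may be chosen invariant \cite{Dun,JR,MS}.

\item[(F6)] The knot $10_{153}$ is hyperbolic and ribbon, and its complement has no nontrivial isometry \cite{HW,KS}, \cite[Appendix F]{Kaw96}.
\end{enumerate}

We write $U$ for the knot in (F6), and $E_U$ for its exterior in $S^3$. Any asymmetric hyperbolic knot would serve, except in the statements about concordance.

\section{Tight pairs}\label{sec:tight}

\begin{definition}
Let $Z$ be a compact polyhedron and $R$ a subpolyhedron, neither necessarily connected. In the universal cover of a component of $Z$, call the components of the preimage of $R$ the \emph{lifts} of $R$. The pair $(Z,R)$ is \emph{tight} if:
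\begin{enumerate}
\item[(T1)] the components of $Z$ are aspherical, and those of $R$ are $\pi_1$-injective in $Z$;
\item[(T2)] no nontrivial deck transformation preserves two distinct lifts;
\item[(T3)] every group of deck transformations isomorphic to $\ZZ^2$ preserves a lift.
\end{enumerate}
\end{definition}

Tightness depends only on the homotopy type of the pair, and it passes to disjoint unions. Examples are $(S^1,S^1)$, $(S^1\times D^2,\emptyset)$, and $(P,\bd P)$ for a compact connected surface $P$ with $\chi(P)<0$.

\begin{lemma}\label{lem:tight}
Let $(Z,R)$ be tight.
\begin{enumerate}
\item If $Z'$ is obtained from $Z$ by adding vertices and edges, then $(Z',R)$ is tight.
\item Let $S$ be a compact orientable surface without sphere components. If $Z\cap S=R$ is a $\pi_1$-injective submanifold of $S$, then $(Z\cup S,S)$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the new space is a graph of aspherical spaces with $\pi_1$-injective edge maps, so (T1) holds. Consider the Bass--Serre tree of a component.

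In (1) the edge stabilizers are trivial. A nontrivial element therefore fixes at most one vertex, and a subgroup isomorphic to $\ZZ^2$ fixes a vertex. So (T2) and (T3) follow from the same properties of $(Z,R)$.

In (2) the tree is bipartite, with $Z$-vertices and $S$-vertices, and the latter correspond to the lifts of $S$. An element fixing two $S$-vertices fixes two edges at some $Z$-vertex, so it is trivial by (T2) for $(Z,R)$. This proves (T2), and shows that no nontrivial element fixes a line pointwise. A group $\ZZ^2$ with no fixed vertex would act by translations on a line, with nontrivial kernel. Hence every $\ZZ^2$ fixes a vertex. If this is a $Z$-vertex, then by (T3) the group also fixes an adjacent $S$-vertex.
\end{proof}

\begin{lemma}\label{lem:punctured}
Let $Z$ be obtained from a finite regular $2$-complex by making at least one hole in the interior of each $2$-cell, and let $R$ be the union of the circles bounding the holes. Suppose no two cells with exactly one hole have the same boundary circle. Then $(Z,R)$ is tight.
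\end{lemma}

\begin{proof}
A cell $w$ with $k_w$ holes deformation retracts to the union of $\bd w$, any $k_w-1$ of its circles, and arcs joining these circles to $\bd w$. So $Z$ is homotopy equivalent to a graph. If $\Theta$ is the $1$-skeleton, then
\[H_1(Z)=H_1(\Theta)\oplus\bigoplus_w\ZZ^{k_w-1}.\]
Suitably oriented, the circles in $w$ represent a basis $e_1,\dots,e_{k_w-1}$ of the corresponding summand and the class $[\bd w]-\sum e_i$. The class $[\bd w]$ is primitive and determines the embedded circle $\bd w$. It follows that the circles of $R$ represent primitive classes, no two of which agree up to sign. They therefore generate pairwise non-conjugate maximal cyclic subgroups of free groups. This gives (T1) and (T2), and (T3) is vacuous.
\end{proof}

The next proposition is a variant of the gluing lemmas of \cite{My82,My93}.

\begin{proposition}\label{pr:gluing}
Let $Y$ be a compact connected orientable $3$-manifold with nonempty boundary containing no spheres. Suppose $Y=V\cup W$, where $V$ and $W$ are compact $3$-manifolds meeting in a properly embedded surface $F$. Assume that
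\begin{enumerate}
\item $W$ is nonempty and its components are excellent;
\item the components of $F$ are $\pi_1$-injective in $V$ and in $W$;
\item $(V,V\cap\bd Y)$ is tight.
\end{enumerate}
Then $Y$ is excellent.
\end{proposition}

\begin{proof}
The components of $V$ and $W$ are aspherical, so by (2) they are $\pi_1$-injective in $Y$ and $Y$ is aspherical. Thus $Y$ is not a ball, and it is irreducible by the Poincar\'e conjecture. The surface $V\cap\bd Y$ is $\pi_1$-injective in $V$, hence in $Y$, hence in $\bd Y$. Put $V^+=V\cup\bd Y$. By Lemma \ref{lem:tight}(2), the pair $(V^+,\bd Y)$ is tight. Note that $\bd W\subset V^+$.

Let $S\subset Y$ be a properly embedded disc, incompressible annulus or incompressible torus, transverse to $F$. Since $F$ is incompressible and $Y$ is irreducible, we may isotope $S$ so that no circle of $S\cap F$ bounds a disc in $S$. Each component of $S\cap W$ is then $\pi_1$-injective in $S$. It is therefore a disc, an incompressible annulus or an incompressible torus, and so it is boundary-parallel in $W$. Pushing these components into $\bd W$ gives a homotopy, fixed on $\bd S$, from $S$ to a map into $V^+$.

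If $S$ is a disc, then $\bd S$ is null-homotopic in $V^+$, and hence in $\bd Y$ by (T1). So $\bd Y$ is incompressible.

If $S$ is an annulus, lift the map to a strip in the universal cover of $V^+$. The two edges of the strip lie in lifts of $\bd Y$ preserved by the same nontrivial deck transformation. These lifts coincide by (T2), so a spanning arc of $S$ is homotopic into $\bd Y$ relative to its endpoints.

If $S$ is a torus, it is homotopic into $\bd Y$ by (T3). In the last two cases $S$ is boundary-parallel by (F2).
\end{proof}

\section{Orbits of arcs}\label{sec:arcs}

Suppose no component of a symmetric link $L$ lies in a mirror. Where $L$ meets a mirror, the reflection preserves its tangent line, so the two are perpendicular in an invariant metric. In particular no second mirror passes through that point. Let $\Sigma$ be the intersection of $E(L)$ with the union of the mirrors. Then $\Sigma\cap\bd E(L)$ is a disjoint union of meridians.

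\begin{definition}
A $G$-symmetric link $L$ is \emph{admissible} if it has a faithful component, no component lies in a mirror, and $(\Sigma,\Sigma\cap\bd E(L))$ is tight.
\end{definition}

If there are no reflections, only the first condition has content. Our realization results all come from the following theorem, whose proof is completed in Section \ref{sec:full}.

\begin{theorem}\label{th:admissible}
Every admissible link is equivariantly concordant to infinitely many hyperbolic links that have the same type and full symmetry group $G$.
\end{theorem}

Fix an admissible link $L$. For use in Section \ref{sec:volume}, we also fix an invariant link $A$ disjoint from $L$. It may be empty, and we require it to be empty if $G$ has reflections. Choose a ball $B\subset M\sm\nu(L\cup A)$ with pairwise disjoint translates, place a copy of $U$ inside $B$, and put
\[X=M\sm\nu(L\cup GU).\]

\begin{proposition}\label{pr:arc}
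There is a properly embedded arc $\gamma\subset X$, disjoint from $\nu(A)$, such that:
\begin{enumerate}
\item the translates of $\gamma$ are pairwise disjoint;
\item one end of $\gamma$ lies on $\bd\nu(U)$, and the other lies on $\bd\nu(L)$, over a point of $L$ with trivial stabilizer;
\item $X\sm\nu(G\gamma)$ is excellent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X_0=X\sm\nu(A)$. Choose an invariant smooth triangulation of $X_0$ \cite{Ill}. After barycentric subdivision, an element preserving a simplex fixes it pointwise, and $\bd X_0\cup\Sigma$ is a full subcomplex. This subcomplex meets each tetrahedron in a single proper face, possibly empty. Call a triangle \emph{free} if it does not lie in this subcomplex. Every tetrahedron has at least three free faces.

Let $X^\circ$ be the union of the open tetrahedra and the open free triangles. The group $G$ acts freely on the set of these simplices. The manifold $X^\circ/G$ is connected, because $X_0$ is connected and two tetrahedra sharing a triangle of $\Sigma$ lie in one orbit.

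On a faithful component of $L$, all but finitely many points have trivial stabilizer. We may therefore choose endpoints as in (2), in the interiors of boundary triangles. Join their images by an embedded arc through $X^\circ/G$ that crosses the image of every free triangle transversally at least three times. Its preimage $\Gamma$ is a union of $|G|$ disjoint arcs, and it meets each tetrahedron in a tangle of at least two arcs.

In one tetrahedron from each orbit, use (F1) to replace this tangle by one with excellent exterior, and extend the replacement equivariantly. The pairing of endpoints in each tetrahedron is unchanged. So we still have $\Gamma=G\gamma$ for an arc $\gamma$ satisfying (1) and (2).

We apply Proposition \ref{pr:gluing} to $Y=X\sm\nu(\Gamma)$. Define
\[T=\bd X\sm\nu(\Gamma),\qquad Q_0=(\Sigma\cup T)\sqcup\overline{\nu(A)},\qquad Q=Q_0\cup\bigl(X_0^{(2)}\sm\nu(\Gamma)\bigr),\]
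where $X_0^{(2)}$ is the $2$-skeleton. Let $V$ be a regular neighbourhood of $Q$ in $Y$, and let $W$ be the closure of its complement. The components of $W$ are the excellent tangle exteriors, one for each tetrahedron $\Delta$. The corresponding component of $F=V\cap W$ is a parallel copy of $\bd\Delta\sm\nu(\Gamma)$. Its boundary curves are nonseparating in $\bd W$, so it is $\pi_1$-injective in $\bd W$, and hence in $W$.

Let $R$ be the union of the circles bounding the holes in the free triangles. The pair $(V,V\cap\bd Y)$ is homotopy equivalent to $(Q,T\cup R)$. By admissibility and Lemma \ref{lem:tight}(2), the pair $(Q_0,T)$ is tight. Choose one circle of $R$ in each free triangle, and let $R'$ be the union of the other circles. Enlarging the chosen holes retracts $Q$ onto a complex obtained from $Q_0\sqcup R'$ by adding vertices and edges. Hence $(Q,T\cup R')$ is tight by Lemma \ref{lem:tight}(1). Each free triangle has at least three holes, so any two components of $T\cup R$ lie in $T\cup R'$ for some choice of $R'$. It follows that $(Q,T\cup R)$ is tight.

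It remains to see that $\bd\Delta\sm\nu(\Gamma)$ is $\pi_1$-injective in $Q$. The retraction above takes it, by a homotopy equivalence, onto the union of $\Delta\cap Q_0$ with some of the circles, vertices and edges. By the normal form in a free product, it suffices to check that $\Delta\cap Q_0$ is $\pi_1$-injective in $Q_0$. This set is empty, a simplex, or a punctured triangle of $\bd X$. In the last case, neither side of the boundary of the triangle is a disc in $T$. So the punctured triangle is $\pi_1$-injective in $T$, and hence in $Q_0$.
\end{proof}

\section{Twisted band sums}\label{sec:bands}

Extend $\gamma$ radially to $L$ and $U$, and thicken it to a band. By Proposition \ref{pr:arc}(1) and (2), the translates of a thin band are disjoint. Let $L_0$ be the band sum of $L$ with $GU$ along these translates.

Choose a small disc $D$ that meets the band transversally in a co-core arc, and let $J=\bd D$. A full twist along $D$, together with its conjugates along the discs $gD$, defines an equivariant diffeomorphism $\tau$ of $M\sm\nu(GJ)$. Put
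\[L_m=\tau^m(L_0),\qquad N=M\sm\nu(L_0\cup GJ).\]
Thus $L_m$ is the band sum with $m$ additional full twists in each band. Let $\mu$ be the meridian of $J$, and let $\lambda$ be the longitude determined by $D$. With suitable orientations, $E(L_m)$ is the Dehn filling of $N$ along the slopes
\[\mathcal S_m=\{g(\mu+m\lambda):g\in G\}.\]

\begin{lemma}\label{lem:sametype}
Each $L_m$ is admissible, has the same type as $L$, and is equivariantly concordant to $L$.
\end{lemma}

\begin{proof}
The action on $M$ has not changed. The link $L_m$ is obtained from $L$ by replacing a free orbit of disjoint subarcs with another such orbit, away from all fixed sets. This proves the first two claims.

Saddle moves across the bands give an invariant cobordism from $L_m$ to $L\cup GU$. Follow it by the product cobordism on $L$, together with the translates of a slice disc for $U$ in $B\times[0,1]$. Each component of the result is an annulus with discs attached by single bands, and so is an annulus.
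\end{proof}

\begin{lemma}\label{lem:N}
The manifold $N$ is excellent. Consequently $L_m$ is hyperbolic for all large $m$, and infinitely many different exteriors occur.
\end{lemma}

\begin{proof}
Let $P=D\cap N$, a pair of pants. Cutting $N$ along $GP$ gives the exterior of $L_0\cup GD$. The union of $L\cup GU$ with the bands collapses onto the union of $L_0$ with the co-cores. It also collapses onto the union of $L\cup GU$ with the extended arcs $G\gamma$. Hence the cut manifold is diffeomorphic to $X\sm\nu(G\gamma)$, which is excellent.

Under this identification, one copy of $P$ is bounded by a meridian of $\gamma$ and two parallel meridians of $L$. The other is bounded by a meridian of $\gamma$ and two parallel meridians of $U$. All these curves are essential in the boundary of $X\sm\nu(G\gamma)$: the meridians of $L$ and $U$ are nonseparating, and that of $\gamma$ has positive genus on both sides. So the copies of $P$ are $\pi_1$-injective. Now apply Proposition \ref{pr:gluing} with $V$ a product neighbourhood of $GP$. The last statement follows from (F3) and (F4).
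\end{proof}

Let $N_\infty$ be the Dehn filling of $N$ along $\mathcal S_\infty=\{g\lambda:g\in G\}$.

\begin{lemma}\label{lem:zero}
The manifold $N_\infty$ is the connected sum of $|G|$ copies of $S^1\times S^2$ with a manifold $Y$. This $Y$ is obtained by gluing $|G|$ copies of $E_U$ to $E(L)$ along disjoint meridional annuli.
\end{lemma}

\begin{proof}
A meridian disc of the filling torus extends $P$ to an annulus $\widehat P$. Cutting $N_\infty$ along $G\widehat P$ gives $X\sm\nu(G\gamma)$ with $2$-handles attached along the meridians of the arcs $g\gamma$. This manifold is $X$. The two copies of $g\widehat P$ become meridional annuli on $\bd\nu(L)$ and $\bd\nu(gU)$.

Therefore $N_\infty$ is $X$ with these annuli identified in pairs. Cutting it along the $|G|$ spheres $g\bd B\subset X$ and capping with balls gives the connected manifold $Y$.
\end{proof}

\section{The full symmetry group}\label{sec:full}

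\begin{lemma}\label{lem:count}
Let $Y$ be a compact connected orientable irreducible $3$-manifold with nonempty incompressible torus boundary. Suppose its JSJ decomposition has exactly $d\ge1$ pieces diffeomorphic to $E_U$. If a finite group $H$ acts faithfully on the connected sum of $Y$ with some copies of $S^1\times S^2$, possibly none, then $|H|$ divides $d$.
\end{lemma}

\begin{proof}
Cut along the invariant spheres of (F5) and cap with balls. Finite group actions on $S^2$ are conjugate to linear ones, so the action extends over the balls. By uniqueness of prime decompositions, one resulting piece is $Y$ and the others are $3$-spheres. Hence $H$ acts faithfully on $Y$.

By (F5), $H$ permutes the $d$ pieces diffeomorphic to $E_U$. The stabilizer of such a piece acts faithfully on it, so it is trivial by (F3) and (F6). Thus $H$ acts freely on a set with $d$ elements.
\end{proof}

\begin{proposition}\label{pr:full}
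Suppose $L$ is hyperbolic and $E(L)$ is not diffeomorphic to $E_U$. Then $G$ is the full symmetry group of $L_m$ for all large $m$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the finite isometry group of the interior of $N$. Truncating the cusps equivariantly, we let $\Phi$ act on $N$. For $m\le\infty$, let $H_m\subset\Phi$ be the subgroup preserving the set of slopes $\mathcal S_m$.

On each torus $g\bd\nu(J)$, the slopes $g(\mu+m\lambda)$ converge projectively to $g\lambda$. An element lying in $H_m$ for infinitely many $m$ therefore lies in $H_\infty$. Since $\Phi$ is finite, $H_m\subset H_\infty$ for all large $m$.

For large $m$, every isometry of $M\sm L_m$ preserves the union of the filling cores, by (F4). It restricts to a diffeomorphism of the interior of $N$ that preserves $\mathcal S_m$, and by rigidity this determines an element of $H_m$. The resulting homomorphism
\[\Out(\pi_1E(L_m))\longrightarrow H_m\]
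is injective. Indeed, $\pi_1N\to\pi_1E(L_m)$ is onto, so an isometry inducing an inner automorphism of the first group also induces one of the second.

The group $H_\infty$ acts on the boundary tori of $N$ by Euclidean isometries and preserves $\mathcal S_\infty$. Its action therefore extends to $N_\infty$. Consider the manifold $Y$ of Lemma \ref{lem:zero}, and push its tori $\bd E(L)$ and $\bd E_U$ slightly into the respective pieces. They cut $Y$ into $E(L)$, the $|G|$ copies of $E_U$, and products of a circle with a planar surface having at least three boundary components. Here we discard any tori of $\bd E(L)$ to which nothing was glued.

The tori are incompressible, the first two kinds of piece are hyperbolic, and no two of the product pieces are adjacent. So $Y$ is irreducible with incompressible boundary, and this is its JSJ decomposition. Exactly $|G|$ pieces are diffeomorphic to $E_U$. Lemma \ref{lem:count} now gives
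\[|\Out(\pi_1E(L_m))|\le|H_m|\le|H_\infty|\le|G|.\]
Since $G$ injects into $\Out(\pi_1E(L_m))$ by (F3), the injection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:admissible}]
Apply the construction twice. By Lemmas \ref{lem:sametype} and \ref{lem:N}, the first application gives an admissible hyperbolic link $L'$ whose exterior is not $E_U$. It has the same type as $L$ and is equivariantly concordant to $L$. Now apply the construction to $L'$, and use the same two lemmas together with Proposition \ref{pr:full}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:general} and \ref{th:knots}]
The link in Theorem \ref{th:general} is admissible, which proves that theorem. For a nontrivial knot in $S^3$, the group $G$ acts faithfully on the knot by the Smith conjecture \cite[\S3.1]{BRW}. By the classification in \cite{BRW}, it contains a reflection only in the four excluded types. So Theorem \ref{th:general} applies. The new knots inherit an orientation from $K$, which is respected by the identification in Lemma \ref{lem:sametype}.
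\end{proof}

\section{Types of symmetric links}

\begin{proof}[Proof of Theorem \ref{th:links}]
Clearly (3) implies (2), and (2) implies (1). If $G$ has no reflections, Theorem \ref{th:general} gives (3) and we are done. Assume that $G$ acts orthogonally and has reflections. A link of the given type meets the mirrors transversally, in the interiors of walls.

\emph{(4) implies (3).} Let $L$ meet each wall in at least $3/r$ points. By Theorem \ref{th:admissible}, we need only show that $(\Sigma,\Sigma\cap\bd E(L))$ is tight. If $r=1$, then $\Sigma$ is a sphere with at least three holes, and this is clear.

If $r\ge2$, the walls are the $2$-cells of a regular cell structure on the union of the mirrors, and each has a hole. When $r=2$, each has at least two holes. When $r=4$, the walls are the triangles of the simplicial Coxeter complex. When $r=3$, they are the suspensions of the edges of the simplicial Coxeter complex on $S^2$. In the last two cases distinct walls have distinct boundaries. Lemma \ref{lem:punctured} therefore applies whenever $r\ge2$.

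\emph{(1) implies (4).} Let $L$ be prime. The chambers are permuted transitively, so $L$ meets the interior of each of them.

Suppose $r=1$. If $L$ missed the mirror, it would be split. If it met the mirror in two points, one side would be an unknotted ball--arc pair. By symmetry so would the other, and $L$ would be the unknot. The number of intersections is even, so it is at least $4$.

Suppose $r\ge2$, and that $L$ misses a wall $w$ of a chamber $\Omega$. Let $G'$ be generated by the reflections in the other walls of $\Omega$. Then $G'\Omega$ is the intersection of the $G'$-translates of the hemisphere that contains $\Omega$ and has $w$ in its boundary. It is a ball with boundary $G'w$, and the chamber $-\Omega$ lies outside it. This makes $L$ split. So $L$ meets every wall, which is the required bound for $r=3$ and $r=4$.

Finally suppose $r=2$, so that the reflections generate a dihedral group of order $2k$ with $k\ge2$. Suppose $L$ meets a wall $w$ of $\Omega$ exactly once, and let $s$ be the reflection in the other wall. The boundary $w\cup sw$ of the ball $\Omega\cup s\Omega$ meets $L$ twice, and $S^3$ is the union of $k$ rotated copies of this ball. Thus $L$ is a connected sum of $k$ copies of a single link. It is then either the unknot or a nontrivial connected sum, a contradiction.
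\end{proof}

\begin{remark}\label{rem:sharp}
Let $C_p\times C_q$, with $p,q\ge2$, act by rotations about the two components of a Hopf link. No component is faithful. The Hopf link is prime and is the only link of its type, so the type contains no hyperbolic link.

Next, place the Borromean rings symmetrically under a reflection, with one component in the mirror and the other two crossing it. Replace the first component by two parallel copies in the mirror. The exterior is the Borromean exterior joined to a Seifert fibred piece whose fibres are longitudes, so the link is prime. For any link of this type, $\Sigma$ is a surface with three components and Euler characteristic $-2$. Some component has nonnegative Euler characteristic, which is impossible for a mirror in a hyperbolic link complement.
\end{remark}

\begin{corollary}\label{cor:anyaction}
For every faithful smooth action of a finite group $G$ on $M$, there are infinitely many invariant hyperbolic links with full symmetry group $G$.
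\end{corollary}

\begin{proof}
If there are no reflections, apply Theorem \ref{th:general} to a free orbit of small circles. Otherwise take a barycentrically subdivided invariant triangulation of $M$. From each orbit of triangles lying in mirrors choose one triangle, and choose a small circle that crosses it twice and is invariant under its reflection. Let $L$ be the union of the orbits of these circles. Every component is faithful, and every triangle in a mirror has two holes. So $L$ is admissible by Lemma \ref{lem:punctured}, and Theorem \ref{th:admissible} applies.
\end{proof}

\section{Volumes}\label{sec:volume}

In this section $M=S^3$ and $G$ has no reflections. Let $K$ be a $G$-symmetric knot, possibly trivial, on which $G$ acts faithfully. A \emph{model} for $K$ is the pair of orbifolds
\[(\mathcal O,\kappa)=\bigl(S^3\sm\nu(A),\,K\bigr)/G,\]
where $A$ is any invariant link disjoint from $K$. Knots with different groups may have diffeomorphic models.

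\begin{lemma}\label{lem:model}
For each pair $(\mathcal O,\kappa)$ there is a constant $c$ with the following property. If a $G$-symmetric knot has this model, then its type contains infinitely many hyperbolic knots with full symmetry group $G$ and volume at most $c|G|$.
\end{lemma}

\begin{proof}
The constructions of Sections \ref{sec:arcs} and \ref{sec:bands} require choices of the ball containing $U$, the triangulation, the arc, the tangles, the band and the disc $D$. All of these take place in $S^3\sm\nu(A)$, and can be made once in $(\mathcal O,\kappa)$ and then lifted. The conditions on them make no reference to how the tori $\bd\nu(A)$ are filled.

The twist $\tau$ is an equivariant diffeomorphism of $S^3\sm\nu(A\cup GJ)$. So the resulting knots $K_m$, with $A\cup GJ$ in place of $A$, have a model that depends only on $(\mathcal O,\kappa)$ and not on $m$ or $G$. Apply this observation to both steps in the proof of Theorem \ref{th:admissible}. All the knots $K'$ produced then have one common model, with respect to some invariant link $A'$.

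It follows that $E(K'\cup A')$ is a $|G|$-fold cover of a fixed compact orbifold. It has a triangulation with at most $t|G|$ tetrahedra, where $t$ depends only on $(\mathcal O,\kappa)$. Its simplicial volume is therefore at most $t|G|$. Dehn filling does not increase simplicial volume, and hyperbolic volume is $v_3$ times simplicial volume \cite[\S6.5]{ThN}. Hence $K'$ has volume at most $v_3t|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:volume}]
The orbifold $(S^3\sm K)/G$ is cusped and hyperbolic. An orientable such orbifold has volume at least $v_3/12$ \cite{Mey}. Passing to the orientation double cover if necessary gives the lower bound.

For the upper bound, it suffices by Lemma \ref{lem:model} to represent all the prime types using finitely many models. We use the list of types in \cite{BRW}, and include the types of order $2$ as degenerate cases.

\emph{The types Per, GFPer, SIP and SIFP.} These are all realized in \cite{BRW} on torus knots $K=\{(s^p,s^q):s\in S^1\}\subset T^2$, where $T^2$ is the Clifford torus. The cyclic group $C_n$ acts by translations along the subgroup $K$, and in the dihedral case a further generator acts by inversion of $T^2$. Let $A$ be the Hopf link formed by the cores of the two complementary solid tori, so that $S^3\sm\nu(A)=T^2\times I$. The image of $K$ is a circle subgroup of the torus $T^2/C_n$, and all circle subgroups of $2$-tori are equivalent under isomorphisms of Lie groups. So there are just two models: the pair $(T^2\times I,\ S^1\times\{1\}\times\{\frac12\})$ and its quotient by inversion.

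\emph{The type SNASI--$(a)$.} Let $\Lambda$ be the infinite dihedral group acting on $\RR\times D^2$ by
\[t(x,u,v)=(x+1,-u,v),\qquad \sigma(x,u,v)=(-x,u,-v).\]
For even $n$, identify $(\RR\times D^2)/\langle t^n\rangle$ with the exterior of a great circle $A_0\subset S^3$. Then $D_n=\Lambda/\langle t^n\rangle$ acts orthogonally on $S^3$. The orbifold $\mathcal O_1=(\RR\times D^2)/\Lambda$ is independent of $n$. Let $\kappa_1\subset\mathcal O_1$ be the image of $[0,\frac12]\times\{0\}$, and let $y$ be its midpoint.

Choose a simple closed curve in the nonsingular part of $\mathcal O_1$ that meets $\kappa_1$ only at $y$ and represents $t^2$. Since $t^2$ preserves orientation, this curve is the core of an annulus $\mathcal A$ that meets $\kappa_1$ transversally, only at $y$. Twisting $k$ times along $\mathcal A$ is a diffeomorphism of $\mathcal O_1\sm\nu(\bd\mathcal A)$. It carries $\kappa_1$ to an arc $\kappa$ that detours $k$ times around the core. With a suitable sign convention, the lift of $\kappa$ starting at the origin ends at
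\[t^{2k}(\tfrac12,0,0)=(\tfrac a2,0,0),\qquad a=4k+1.\]

Suppose $\gcd(a,n)=1$, and put $\rho=t^a$. The two ends of the lifted arc are fixed by $\sigma$ and $\rho\sigma$ respectively, and these elements generate $D_n$. So the preimage of $\kappa$ in $S^3$ is a knot on which $D_n$ acts faithfully, with $\rho$ acting as a $1/n$-turn. On $S^3$, the element $\rho$ acts by an $a/n$-turn about $A_0$ composed with $u\mapsto-u$, and $\sigma$ acts by a half-turn. This is the type SNASI--$(a)$.

The parameter of this type is a unit modulo the even number $n$, taken up to sign, so it always has a representative $4k+1$. Take $A$ to be the union of $A_0$ with the preimage of $\bd\mathcal A$. Then all these knots have the single model $(\mathcal O_1\sm\nu(\bd\mathcal A),\kappa_1)$.

\emph{The types RRef and SNAP.} Restricting SNASI--$(a)$ to $\langle\rho\rangle$ gives RRef--$(a)$. Restricting it to $\langle\rho^2,\rho\sigma\rangle$ gives SNAP--$(a)$ for the group $D_{n/2}$. All parameters arise, because every unit modulo $n/2$ lifts to a unit modulo $n$. These subgroups have index $2$, so the models are double covers of the previous one. A compact orbifold has only finitely many double covers.
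\end{proof}

\section{Maximal symmetries of composite knots}

The four kinds of type excluded from Theorem \ref{th:knots} contain no hyperbolic knots. They nevertheless occur as maximal finite groups of symmetries.

\begin{proposition}\label{pr:composite}
Each type \textup{2R, DihB, DihD} or \textup{DihF} of $G$-symmetry contains a nontrivial knot $K$ for which every finite subgroup of $\Diff(S^3,K)$ has order dividing $|G|$.
\end{proposition}

\begin{proof}
In the orthogonal representations that define these types in \cite{BRW}, the great circle in the first two coordinates is invariant, and $G$ acts on it in the standard faithful way. Tie a small copy of $U$ into this circle at a point with trivial stabilizer, and extend equivariantly. The resulting knot $K$ has the given type. The JSJ decomposition of its exterior consists of one Seifert fibred piece and $|G|$ copies of $E_U$. A finite subgroup of $\Diff(S^3,K)$ acts faithfully on an invariant exterior, so Lemma \ref{lem:count} applies.
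\end{proof}

\end{document}
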